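\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\rr}{\mathrm{rr}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\jcb}{\mathrm{jcb}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Effros-Ruan inequality at a finite matrix level]{The Effros-Ruan inequality at a finite matrix level, with sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2008 Haagerup and Musat proved the Effros-Ruan inequality for jointly completely bounded bilinear forms on C$^*$-algebras. Regev and Vidick later showed that on $n\times n$ matrices it suffices, up to a factor $1+\eps$, to control the amplification of order $(2n/\eps)^{C/\eps}$. We determine what a bound on one amplification, of any large order $d$, implies for arbitrary C$^*$-algebras. For $1\le T\le d$ the inequality holds with a remainder of size $T^{-1/2}$, and we find its best constant asymptotically, uniformly in the whole range. The theorem of Haagerup and Musat is a limiting case. For $T=d$ the best constant grows like $\frac2\pi\log\log d$. On $n\times n$ matrices no remainder is needed, and the best constant is asymptotic to $\frac2\pi\log\log n$ for $d=n$ and to $\sec\frac{\pi}{k+1}$ for $d=n^k$, $k\ge2$. We solve the same problem for Blecher's form of the inequality. The proofs use Gaussian random matrices, free semicircular systems and an extremal problem for positive definite functions.
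\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's theorem \cite{Gro} dominates every bounded bilinear form on commutative C$^*$-algebras by a product of two $L_2$-norms. Its non-commutative extension is due to Pisier \cite{Pi}, under an approximability hypothesis, and to Haagerup \cite{Ha} in general. It says that a bounded bilinear form $u:A\times B\to\mathbb C$ on C$^*$-algebras satisfies
\begin{equation}\label{ncgt}
|u(a,b)|\le\|u\|\,(f_1(aa^*)+f_2(a^*a))^{1/2}(g_1(b^*b)+g_2(bb^*))^{1/2}
\end{equation}
for suitable states $f_1,f_2$ on $A$ and $g_1,g_2$ on $B$.

Four kinds of products occur on the right. Let $\|u\|_\rc$, $\|u\|_\Cr$, $\|u\|_\rr$ and $\|u\|_\cc$ be the least constants $C\in[0,\infty]$ such that, for some states $f$ and $g$, the quantity $|u(a,b)|^2$ is bounded by $C^2$ times
\[
f(aa^*)g(b^*b),\qquad f(a^*a)g(bb^*),\qquad f(aa^*)g(bb^*),\qquad f(a^*a)g(b^*b),
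\]
respectively. Further, let $\|u\|_{(d)}$ be the norm of the amplification
\[
M_d(A)\times M_d(B)\to M_d\otimes M_d,\qquad (a\otimes x,b\otimes y)\mapsto u(a,b)\,x\otimes y .
\]
The form is \emph{jointly completely bounded} (j.c.b.) if $\|u\|_\jcb:=\sup_d\|u\|_{(d)}$ is finite. One always has $\|u\|_\jcb\le\min(\|u\|_\rc,\|u\|_\Cr)$.

Effros and Ruan \cite{ER2} conjectured in 1991 that for j.c.b.\ forms only the first two kinds of products are needed:
\begin{equation}\label{er}
|u(a,b)|\le C\big(f_1(aa^*)^{1/2}g_1(b^*b)^{1/2}+f_2(a^*a)^{1/2}g_2(bb^*)^{1/2}\big).
\end{equation}
Write $\|u\|_\ER$ for the least such $C$. Blecher \cite{Bl} made a parallel conjecture about
\[
\|u\|_\mu:=\inf\{\|u_1\|_\rc+\|u_2\|_\Cr:\ u=u_1+u_2\}.
\]
Pisier and Shlyakhtenko \cite{PS} proved both under exactness assumptions. The main theorem of Haagerup and Musat \cite{HM} is that $\|u\|_\ER\le\|u\|_\jcb$ for all $A$ and $B$, and it gives $\|u\|_\mu\le2\|u\|_\jcb$. De Laat \cite{dL} showed that this last constant cannot be lowered to $1$.

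The proof in \cite{HM} uses type III factors, and hence amplifications of all orders. Regev and Vidick \cite{RV} found a finite-dimensional proof. For $A=B=M_n$ it gives $(1-\eps)\|u\|_\ER\le\|u\|_{(d)}$ when $d\ge(2n/\eps)^{C/\eps}$, with $C$ a universal constant.

We determine what follows from a bound on $\|u\|_{(d)}$ alone. The answer involves one function. For $0\le\tau<1$ put
\[
\kappa(\tau):=\inf\{g(0):\ g\ge1\text{ on }[-\tau,\tau],\ \ g=0\text{ outside }(-1,1)\},
\]
where $g$ runs over the real continuous positive definite functions on $\mathbb R$. The function $\kappa$ is continuous and nondecreasing, and
\begin{equation}\label{values}
\kappa(0)=1,\qquad \kappa(1/k)=\sec\frac\pi{k+1}\ \ (k\ge2),\qquad
\kappa(\tau)=\frac2\pi\log\frac1{1-\tau}+O(1).
\end{equation}
For $1\le T\le d$ we abbreviate
\[
\kappa_{T,d}:=\kappa\Big(\frac{\log T}{1+\log d}\Big).
\]
Our main result is the following.

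\begin{theorem}\label{main}
For every $\eps>0$ there is $d_0$ with the following property. Let $d\ge d_0$, let $1\le T\le d$ and put $K=(1+\eps)\kappa_{T,d}$. Then every bilinear form $u$ on C$^*$-algebras $A$ and $B$ with $\|u\|_{(d)}\le1$ is a sum $u=u_1+u_2+u_3+u_4$ with
\[
\|u_1\|_\rc,\ \|u_2\|_\Cr\le K,\qquad \|u_1\|_\rc+\|u_2\|_\Cr\le\frac\pi2K,\qquad
\|u_3\|_\rr,\ \|u_4\|_\cc\le T^{-1/2}.
\]
In particular there are states $f_i$, $g_i$ and numbers $0\le p,q\le K$ with $p+q\le\frac\pi2K$ such that, for all $a\in A$ and $b\in B$,
\begin{equation}\label{erT}
\begin{split}
|u(a,b)|\le{}&p\,f_1(aa^*)^{1/2}g_1(b^*b)^{1/2}+q\,f_2(a^*a)^{1/2}g_2(bb^*)^{1/2}\\
&+T^{-1/2}\big(f_3(aa^*)^{1/2}g_3(bb^*)^{1/2}+f_4(a^*a)^{1/2}g_4(b^*b)^{1/2}\big).
\end{split}
\end{equation}
\end{theorem}

Taking $T=\log d\to\infty$ one recovers the theorem of Haagerup and Musat, with the additional constraint $p+q\le\pi/2$ on its two coefficients (Corollary \ref{limit}). Neither the constants nor the range of $T$ can be improved.

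\begin{theorem}\label{sharp}
For every $\eps>0$ there is $T_0$ such that the following holds when $T_0\le T\le d$. There are two forms on $M_{\lfloor T\rfloor}\times M_{\lfloor T\rfloor}$ with $\|u\|_{(d)}\le1$ for which \eqref{erT} forces
\[
\max(p,q)\ge(1-\eps)\kappa_{T,d}\qquad\text{and}\qquad p+q\ge(1-\eps)\frac\pi2\kappa_{T,d},
\]
respectively. If $T>d$, there are no finite $p,q$ for which \eqref{erT} holds for all forms with $\|u\|_{(d)}\le1$.
\end{theorem}

A form with a decomposition as in Theorem \ref{main} satisfies $\|u\|_{(d)}\le\frac\pi2K+2\sqrt{d/T}$. One might therefore expect the case $T=d$ to hold with a universal constant, which would describe $\|u\|_{(d)}$ up to equivalence. By Theorem \ref{sharp} this is false, and by Theorem \ref{main} it fails only by an iterated logarithm.

Call $A$ \emph{$n$-subhomogeneous} if its irreducible representations have dimension at most $n$. For such algebras the remainder can be absorbed.

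\begin{theorem}\label{sub}
Let $K_\ER(n,d)$ and $K_\mu(n,d)$ be the best constants in $\|u\|_\ER\le K\|u\|_{(d)}$ and $\|u\|_\mu\le K\|u\|_{(d)}$, where $A$ is $n$-subhomogeneous and $B$ is arbitrary. Then, uniformly as $\min(n,d)\to\infty$,
\[
K_\ER(n,d)\sim\kappa_{\min(n,d),d}+\sqrt{n/d},\qquad
K_\mu(n,d)\sim\frac\pi2\kappa_{\min(n,d),d}+2\sqrt{n/d}.
\]
For $d\ge n$ the same asymptotics hold for the single pair $A=B=M_n$.
\end{theorem}

For instance, the exponent $C/\eps$ of \cite{RV} can be replaced, for large $n$, by $(1+o(1))\pi/\sqrt{2\eps}$, and this is optimal (Corollary \ref{powers}). We also find how far Smith's lemma extends to maps from $M_n$ into the dual of a C$^*$-algebra (Corollary \ref{smith}). Our sharpness statements are asymptotic and concern $\max(p,q)$ and $p+q$. We do not determine the smallest region of admissible pairs $(p,q)$.

The strategy of amplifying $u$ in order to remove weights comes from \cite{HM}. Its implementation by matrix units comes from \cite{RV}, where the embezzling vector of van Dam and Hayden \cite{vDH} is used. We replace that vector by an optimal one. For the exchange of a single state, the advantage of a sine-shaped profile is known in quantum information theory (cf.\ \cite{LTW,LW}). Other sources are credited where they are used. Our references for operator spaces and free probability are \cite{ER} and \cite{VDN}.

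\section{Proof of the finite-level inequality}

Throughout the paper $L=\log d$. For vectors $\alpha,\beta$ with nonnegative entries, and matrices $a$ over $A$ and $b$ over $B$ of the corresponding size, put
\[
u^{\alpha,\beta}(a,b):=\sum_{j,k}\alpha_j\beta_k\,u(a_{jk},b_{jk}).
\]
By the Schmidt decomposition,
\begin{equation}\label{schmidt}
\|u\|_{(d)}=\sup\{\|u^{\alpha,\beta}\|:\ \alpha,\beta\in\mathbb R_+^d,\ \|\alpha\|_2=\|\beta\|_2=1\}.
\end{equation}
The Cauchy-Schwarz inequality along each row, or along each column, gives
\begin{equation}\label{rrcc}
\|u^{\alpha,\beta}\|\le\|\alpha\|_1\|\beta\|_\infty\|u\|_\rr,\qquad
\|u^{\alpha,\beta}\|\le\|\alpha\|_\infty\|\beta\|_1\|u\|_\cc .
\end{equation}
A finite family $(x_i,y_i,t_i)$ in $A\times B\times(0,\infty)$ has \emph{type $(r,s)$} if
\[
\Big\|\sum x_ix_i^*\Big\|,\ \Big\|\sum y_i^*y_i\Big\|\le r,\qquad
\Big\|\sum t_ix_i^*x_i\Big\|,\ \Big\|\sum t_i^{-1}y_iy_i^*\Big\|\le s .
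\]
The $t_i$ are its \emph{weights}. We set
\[
H(r,s):=\max(r,s)+\Big(\frac\pi2-1\Big)\min(r,s).
\]
This is the maximum of $pr+qs$ over $0\le p,q\le1$, $p+q\le\pi/2$. Finally, $c_j=4^{-j}\binom{2j}j$ are the Taylor coefficients of $(1-z)^{-1/2}$. Recall that $c_j^2\le1/(\pi j)$ for $j\ge1$.

We begin with the function $\kappa$. The number $\sec\frac\pi{k+1}$ comes from the extremal problem of Boas and Kac \cite{BK}. The use of the $c_j$ below is modelled on Landau's classical estimate for partial sums of bounded power series.

\begin{lemma}\label{kappa}
Let $0\le l<k$ be integers.
\begin{enumerate}
\item[$(i)$] $\kappa(l/k)$ is the minimum of $\sum\psi_j^2$ over the sequences $\psi\ge0$ supported in $\{0,\dots,k-1\}$ with $\sum_j\psi_j\psi_{j+h}\ge1$ for $|h|\le l$.
\item[$(ii)$] $1/\kappa(l/k)$ is the minimum of $\|(\nu_{j-i})_{0\le i,j<k}\|$ over the even probability measures $\nu$ on $\{-l,\dots,l\}$.
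\end{enumerate}
Moreover, $\kappa$ is continuous and satisfies \eqref{values}.
\end{lemma}

\begin{proof}
Restriction to $k^{-1}\mathbb Z$ and piecewise linear interpolation both preserve positive definiteness. So $\kappa(l/k)$ may be computed with real positive definite sequences supported in $|h|<k$. By the Fej\'er-Riesz theorem these are autocorrelations of vectors in $\mathbb C^k$. Passing to absolute values gives $(i)$.

Let $S_h$ be the $k\times k$ Toeplitz matrix of $\frac12(\delta_h+\delta_{-h})$. As $\rho$ runs over the density matrices, $h\mapsto\Tr(\rho S_h)$ runs over the above sequences with value $1$ at $0$. Thus $1/\kappa(l/k)=\max_\rho\min_{|h|\le l}\Tr(\rho S_h)$. The minimax theorem gives $(ii)$, because the norm of a symmetric matrix with nonnegative entries is its largest eigenvalue. For $l=1$ we get $1/\kappa(1/k)=\|S_1\|=\cos\frac\pi{k+1}$. Clearly $\kappa(0)=1$.

Now let $l=k-1$. Since $\sum_jc_jc_{m-j}=1$ for all $m\ge0$, the sequence $\psi_j=\max(c_j,c_{k-1-j})$ is admissible in $(i)$. Hence $\kappa(1-1/k)\le\frac2\pi\log k+O(1)$. For the reverse inequality consider
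\begin{equation}\label{hilbert}
\nu_h=\frac1{\pi(k-|h|)}\quad(k/2\le|h|<k),\qquad\nu_h=0\quad\text{otherwise}.
\end{equation}
Its Toeplitz matrix consists of two off-diagonal blocks. After reversing one index, each is dominated entrywise by $\big(\frac1{\pi(i+j+1)}\big)_{i,j\ge0}$. By Hilbert's inequality the norm is at most $1$, whereas $\sum\nu_h=\frac2\pi\log k+O(1)$. As $\kappa$ is nondecreasing, \eqref{values} follows.

Right continuity holds because admissible functions are continuous. If $\tau_n\uparrow\tau$, take a weak$^*$ cluster point in $L_\infty(\mathbb R)$ of nearly optimal functions for $\tau_n$. It is of positive type, so it agrees a.e.\ with a continuous positive definite $g$. This $g$ is admissible for $\tau$, and $g(0)=\|g\|_\infty\le\lim\kappa(\tau_n)$.
\end{proof}

We shall use the following consequence. Given $C,\eps>0$, for all large $d$, all $0\le\tau\le L/(1+L)$ and all $\tau'\in[0,1)$,
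\begin{equation}\label{stable}
\tau'\ge\tau-\frac{C\kappa(\tau)}{1+L}\quad\Longrightarrow\quad\kappa(\tau')\ge(1-\eps)\kappa(\tau).
\end{equation}
Indeed, $1-\tau'\le(1-\tau)(1+C\kappa(\tau))$, so \eqref{values} gives the claim for $\tau$ near $1$. Away from $1$ it follows from uniform continuity.

\begin{lemma}\label{integral}
Let $r,s>0$ with $r+s=1$, and let $\omega$ be the semicircle law with mean $1$ and variance $rs$. Then
\[
R:=\int\sqrt{\frac{2-x}x}\,d\omega(x)\ge\frac1{H(r,s)} .
\]
\end{lemma}

\begin{proof}
We may assume $\rho:=s/r\le1$. Substitute $x=1+2\sqrt{rs}\cos\theta$ and symmetrize in $x\mapsto2-x$. For $\rho<1$, Parseval's formula gives
\[
R=\frac{1+\rho}\pi\int_0^\pi\frac{1-\cos2\theta}{|1-\rho e^{2i\theta}|}\,d\theta
=(1+\rho)\sum_{k\ge0}\big(c_k^2\rho^{2k}-c_kc_{k+1}\rho^{2k+1}\big).
\]
With $\Delta_k=c_k-c_{k+1}=c_k/(2k+2)$ this reads
\[
R=1+\sum_{k\ge0}\Delta_k\rho^{2k+1}(c_k-c_{k+1}\rho).
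\]
By continuity this also holds at $\rho=1$, where the integral gives $R=4/\pi$. So $b:=\sum\Delta_k^2=4/\pi-1$. The term $k=0$ equals $\Delta_0^2\rho+\frac14\rho(1-\rho)$. Every other term is at least $\Delta_k^2\rho(1-2k(1-\rho))$. Also
\[
\sum_{k\ge1}2k\Delta_k^2\le\frac1{32}+\frac1{64}+\frac1{2\pi}\sum_{j\ge4}j^{-2}<0.093 .
\]
Hence $R\ge1+b\rho+0.157\rho(1-\rho)$. On the other hand, with $c=\pi/2-1$,
\[
\frac1{H(r,s)}=\frac{1+\rho}{1+c\rho}=1+b\rho+\frac{bc\,\rho(1-\rho)}{1+c\rho},
\]
and $bc<0.156$.
\end{proof}

The next proposition treats unweighted families. It is essential that $N$ depends on $\eta$ only.

\begin{prop}\label{round}
For every $\eta>0$ there is $N$ such that
\[
\Big|\sum v(x_i,y_i)\Big|\le(1+\eta)H(r,s)\|v\|_{(N)}
\]
for all bounded forms $v$ on C$^*$-algebras and all families $(x_i,y_i,1)$ of type $(r,s)$.
\end{prop}

\begin{proof}
We may assume that $\|v\|_{(N)}=1$, that $r+s=1$, and that the four inequalities defining the type are strict. Passing to biduals, we may also assume that $A$ and $B$ are unital. We first reduce to the case
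\begin{equation}\label{scalar}
\sum x_ix_i^*=r1,\quad\sum x_i^*x_i=s1,\quad\sum y_i^*y_i=r1,\quad\sum y_iy_i^*=s1 .
\end{equation}
For large $m$ the equations $D+D'/m=r1-\sum x_ix_i^*$ and $D'+D/m=s1-\sum x_i^*x_i$ have positive solutions $D,D'\in A$. Let $S_1,\dots,S_m$ generate the Cuntz algebra $\mathcal O_m$. Add to the $x_i\otimes1$ the elements $(D/m)^{1/2}\otimes S_j^*$ and $(D'/m)^{1/2}\otimes S_j$, each with partner $0$. Extend $v$ to $A\otimes\mathcal O_m$ by slicing with a state. This changes neither $\|v\|_{(N)}$ nor the sum to be estimated. Doing the same for $B$ gives \eqref{scalar}.

Let $G_i$ be independent $N\times N$ matrices with independent centered complex Gaussian entries of variance $1/N$. Put
\[
z=\sum x_i\otimes G_i,\qquad z'=\sum y_i\otimes\overline{G_i},\qquad
V(a,b)=\frac1N\,\mathbb E\sum_{j,k}v(a_{jk},b_{jk}).
\]
Let $\E=\mathbb E\circ(\mathrm{id}\otimes\frac1N\Tr)$. By \eqref{schmidt} and \eqref{ncgt}, for random matrices $a$ and $b$,
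\begin{equation}\label{V}
|V(a,b)|\le\|a\|_\infty\|b\|_\infty,\qquad |V(a,b)|\le|a|_2\,|b|_2,
\end{equation}
where $|a|_2^2:=\|\E(aa^*)\|+\|\E(a^*a)\|$.

Consider a word in letters $x_i$ and $x_i^*$ whose indices are identified in pairs and summed. Any such sum has norm at most $1$ (cf.\ \cite{HT,Bu}). Indeed, give each pair its own tensor leg. The sum is then a product of contractions: a row at the first occurrence of each index and a column at the second.

By Wick's formula, $\E((zz^*)^k)$ is a combination of such sums for alternating words. The coefficient is $1$ for a non-crossing pairing and at most $N^{-2}$ otherwise \cite{HT}. By \eqref{scalar} the non-crossing terms are scalars. For $k\ge1$ they add up to the Marchenko-Pastur moment $r\int x^{k-1}d\omega$, with $\omega$ as in Lemma \ref{integral}. The same applies to $z^*z$, with $s$ in place of $r$. As $\omega$ lives on $[0,2]$,
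\begin{equation}\label{moments}
\|\E((zz^*)^k)\|,\ \|\E((z^*z)^k)\|\le2^k+O_k(N^{-2}).
\end{equation}
In the same way,
\begin{equation}\label{chaos}
\E\big((zz^*)^kz\,(1\otimes G_i^*)\big)=\Big(\int x^kd\omega\Big)x_i+e_i,
\end{equation}
where $\|\sum e_ie_i^*\|+\|\sum e_i^*e_i\|=O_k(N^{-4})$. Here each non-crossing term is a scalar multiple of $x_i$, and the total scalar is identified by multiplying by $x_i^*$ and summing over $i$. The bound on the $e_i$ holds because $\sum e_ie_i^*$ and $\sum e_i^*e_i$ are again combinations of fully paired sums. Since $\omega$ is symmetric in $r$ and $s$, these formulas also hold for $z'$, with $y_i$ and $\overline{G_i}$.

Fix $\delta\in(0,1)$ and let $f(x)=\sqrt{(2-x)/x}$. Since $\int x^{-1}d\omega=1/\max(r,s)$, we have $\int f^2d\omega\le3$. Approximating $\min(f,6/\delta)$ uniformly, we find a real polynomial $P$ and a number $b>2$, both independent of $r$ and $s$, with
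\[
x(1+P(x)^2)\le2+\delta\ \text{ on }[0,b],\qquad\int P\,d\omega\ge\int f\,d\omega-\delta\ge\frac{1-\delta}{H(r,s)} .
\]
Put $\tilde z=P(zz^*)z$ and $\tilde z'=P(z'z'^*)z'$. By \eqref{chaos} and \eqref{ncgt},
\begin{equation}\label{average}
\begin{split}
\frac12\sum_\pm V(z\pm i\tilde z,\ \tilde z'\mp iz')&=V(z,\tilde z')+V(\tilde z,z')\\
&=2\Big(\int P\,d\omega\Big)\sum v(x_i,y_i)+O_\delta(N^{-2}).
\end{split}
\end{equation}

It remains to truncate $a=z\pm i\tilde z$. Let $\chi(x)^2=\min\big(1,\frac{2+\delta}{x(1+P(x)^2)}\big)$, $\chi\ge0$. Then $\|\chi(zz^*)a\|\le\sqrt{2+\delta}$. The remainder $e=a-\chi(zz^*)a$ satisfies $ee^*=\vartheta(zz^*)$ and $e^*e=\vartheta(z^*z)$, where $\vartheta=(1-\chi)^2x(1+P^2)$ vanishes on $[0,b]$. So $\vartheta(x)\le C_\delta(x/b)^k$ for all $x\ge0$ and all $k>2\deg P$. Letting $N\to\infty$ and then $k\to\infty$ in \eqref{moments}, we get $|e|_2\to0$, at a rate depending only on $\delta$. Also $|a|_2=O_\delta(1)$. The same holds for $\tilde z'\mp iz'$.

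By \eqref{V}, the left side of \eqref{average} therefore has modulus at most $2+\delta+o(1)$. Choosing $\delta$ small and then $N$ large completes the proof.
\end{proof}

\begin{prop}\label{weights}
For every $\eta\in(0,1)$ there is $C_0>0$ such that, if $0\le\log T<L-C_0$, then
\[
\sum|u(x_i,y_i)|\le(1+\eta)^3\,\kappa\Big(\frac{\log T}{L-C_0}\Big)H(r,s)\|u\|_{(d)}
\]
for every family of type $(r,s)$ with weights in $[1/T,T]$.
\end{prop}

\begin{proof}
After a change of phases, $u(x_i,y_i)\ge0$. Let $\lambda=1+\eta$, take $N$ from Proposition \ref{round}, and put
\[
C_0=\log\frac{N\lambda^2}{\eta^2},\qquad k=\Big\lceil\frac{L-C_0}{\log\lambda}\Big\rceil,\qquad l=\Big\lfloor\frac{\log T}{\log\lambda}\Big\rfloor .
\]
Take disjoint sets $I_0,\dots,I_{k-1}$ of sizes $n_j=\lceil\lambda^j/\eta\rceil$. Then $\lambda^j\le\eta n_j\le\lambda^{j+1}$, so $\sum n_j\le\lambda^{k+1}/\eta^2\le d/N$. Let $\psi$ be optimal in Lemma \ref{kappa}$(i)$, and let $\alpha$ be equal to $\psi_j/\sqrt{n_j}$ on $I_j$. By \eqref{schmidt},
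\[
\|u^{\alpha,\alpha}\|_{(N)}\le\kappa(l/k)\|u\|_{(d)} .
\]

Choose integers $|h_i|\le l$ with $\lambda^{-1}\le\lambda^{h_i}/t_i\le\lambda$. Then $n_{j+h_i}/n_j$ is within a factor $\lambda^2$ of $t_i$. Consider all pairs
\[
\big(n_j^{-1/2}x_i\otimes e_{mm'},\ \ n_{j+h_i}^{-1/2}y_i\otimes e_{mm'}\big),\qquad m\in I_{j+h_i},\ m'\in I_j,
\]
where $0\le j,\,j+h_i<k$. With weights $1$, the four sums defining the type are diagonal matrices, and counting terms shows that this family has type $(r,\lambda^2s)$. The sum of $u^{\alpha,\alpha}$ over it is
\[
\sum_iu(x_i,y_i)\sum_j\psi_j\psi_{j+h_i}\ge\sum_iu(x_i,y_i).
\]
Now apply Proposition \ref{round} to $u^{\alpha,\alpha}$.
\end{proof}

For $w\in A\otimes B$ let $[w]_\rc$, $[w]_\Cr$, $[w]_\rr$, $[w]_\cc$ be the norms predual to the four norms on forms. They are the Haagerup tensor norms for $A$ or $A^{op}$ and $B$ or $B^{op}$. For example,
\[
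[w]_\rr=\inf\Big\{\Big\|\sum x_ix_i^*\Big\|^{1/2}\Big\|\sum y_iy_i^*\Big\|^{1/2}:\ w=\sum x_i\otimes y_i\Big\},
\]
and it suffices to use representations with both sequences linearly independent \cite[Chapter 9]{ER}. Part $(i)$ of the next lemma is the diagonalization used in \cite{PS}.

\begin{lemma}\label{rep}
Let $r>[w]_\rc$ and $s>[w]_\Cr$.
\begin{enumerate}
\item[$(i)$] $w=\sum x_i\otimes y_i$ for a family of type $(r,s)$.
\item[$(ii)$] If $T\ge1$ and $\zeta>T^{-1/2}\max([w]_\rr,[w]_\cc)$, then $w=\sum x_i\otimes y_i$ for a family of type $(r+\zeta,s+\zeta)$ with weights in $[1/T,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a representation $w=\sum a_i\otimes b_i$ with linearly independent sequences. All others have the form $x_k=\sum_iS_{ik}a_i$, $y_k=\sum_i(S^{-1})_{ki}b_i$. Put $\gamma=SS^*$. The norms of $\sum x_kx_k^*$, $\sum x_k^*x_k$, $\sum y_ky_k^*$ and $\sum y_k^*y_k$ can be written as $R_A(\gamma)$, $C_A(\gamma)$, $R_B(\gamma^{-1})$ and $C_B(\gamma^{-1})$. Each of these four functions is the norm of the value of a positive linear map. So they are homogeneous, monotone and subadditive on positive matrices.

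Choose $\gamma_1,\gamma_2$ with $R_A(\gamma_1),C_B(\gamma_1^{-1})\le r$ and $C_A(\gamma_2),R_B(\gamma_2^{-1})\le s$. Writing $\gamma_1=SS^*$ and $\gamma_2=S\operatorname{diag}(t_k)S^*$ proves $(i)$.

For $(ii)$ choose also $\gamma_3,\gamma_4$ with $R_A(\gamma_3),C_A(\gamma_4)\le\zeta$ and $R_B(\gamma_3^{-1}),C_B(\gamma_4^{-1})\le T\zeta$. Put
\begin{gather*}
\rho_1=(\gamma_1^{-1}+T^{-1}\gamma_4^{-1})^{-1},\qquad\rho_2=(\gamma_2^{-1}+T^{-1}\gamma_3^{-1})^{-1},\\
\gamma_1'=\rho_1+T^{-1}\rho_2,\qquad\gamma_2'=\rho_2+T^{-1}\rho_1 .
\end{gather*}
Then $\rho_1\le\gamma_1'\le\gamma_1+\gamma_3$ and $\rho_2\le\gamma_2'\le\gamma_2+\gamma_4$, while $T^{-1}\gamma_1'\le\gamma_2'\le T\gamma_1'$. Diagonalize $\gamma_1'$ and $\gamma_2'$ as before.
\end{proof}

\begin{lemma}\label{crude}
For every integer $1\le n\le d$,
\[
|u(w)|\le\|u\|_{(d)}\big([w]_\rc+[w]_\Cr+n^{-1/2}[w]_\rr+n^{1/2}[w]_\cc\big).
\]
The same holds with $\rr$ and $\cc$ interchanged.
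\end{lemma}

\begin{proof}
By \eqref{ncgt}, a form of norm one is implemented by a contraction between two direct sums of two Hilbert spaces. The four blocks of this contraction give the case $n=d=1$. In general, apply this case to $u^{\alpha,\beta}$, where $\alpha=n^{-1/2}(1,\dots,1)$ and $\beta=(1,0,\dots,0)$ in $\mathbb R^n$, and to the image $\tilde w$ of $w$ under
\[
x\otimes y\mapsto n^{-1/2}\sum_{j=1}^n(x\otimes e_{j1})\otimes(y\otimes e_{j1}).
\]
We have $u^{\alpha,\beta}(\tilde w)=u(w)$, and the four norms of $\tilde w$ are bounded by the four terms above. For the last assertion use rows instead of columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The forms that have the required decomposition make up a convex set, compact for pointwise convergence. By the Hahn-Banach theorem it suffices to show that
\begin{equation}\label{dual}
|u(w)|\le KH(r,s)+T^{-1/2}([w]_\rr+[w]_\cc)
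\end{equation}
whenever $r>[w]_\rc$ and $s>[w]_\Cr$. Choose $\eta\in(0,1)$ with $(1+\eta)^4\le1+\eps$, let $C_0$ be as in Proposition \ref{weights}, and put $\tau=\log T/(1+L)$. We distinguish two cases by a threshold $\tau_0\in(0,1)$ depending only on $\eta$.

Suppose first that $\tau>\tau_0$. For large $d$ we have $T_1:=Te^{-C_0-1}\ge1$, and $\log T_1/(L-C_0)\le\tau$. Represent $w$ as in Lemma \ref{rep}$(i)$. Split it as $w_-+w_0+w_+$ according as the weight lies below, in, or above $[1/T_1,T_1]$. By Proposition \ref{weights},
\[
|u(w_0)|\le(1+\eta)^3\kappa(\tau)H(r,s).
\]
The definition of type gives $[w_+]_\rc\le r$, $[w_+]_\Cr\le s$ and
\[
[w_+]_\cc\le\sqrt{rs/T_1},\qquad[w-w_+]_\rr\le\sqrt{T_1rs}.
\]
Lemma \ref{crude} with $n=\lceil T\rceil$ therefore yields $|u(w_+)|\le T^{-1/2}[w]_\rr+C_1H(r,s)$, where $C_1$ depends only on $\eta$. Likewise $|u(w_-)|\le T^{-1/2}[w]_\cc+C_1H(r,s)$. We fix $\tau_0$ so that $2C_1\le\eta\kappa(\tau_0)$. Then \eqref{dual} follows.

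Now suppose that $\tau\le\tau_0$. Choose $\delta>0$ with $\tau_0+2\delta<1$ and $\kappa(t+2\delta)\le(1+\eta)\kappa(t)$ on $[0,\tau_0]$. Put $T_2=Td^\delta$. For large $d$ we have $\log T_2/(L-C_0)\le\tau+2\delta$. Lemma \ref{rep}$(ii)$ and Proposition \ref{weights}, both with $T_2$, give
\[
|u(w)|\le(1+\eta)^4\kappa(\tau)\Big(H(r,s)+\frac\pi2d^{-\delta/2}T^{-1/2}\max([w]_\rr,[w]_\cc)\Big).
\]
Since $\kappa(\tau)\le\kappa(\tau_0)$, this implies \eqref{dual} for large $d$.
\end{proof}

\section{Optimality of the constants}

We first construct a form for which Proposition \ref{round} is nearly sharp at $r=s$. It is a free analogue of the Gaussian forms with alternating signs considered by Haagerup \cite{Ha2} and K\"onig \cite{Ko} for the classical Grothendieck constants. The real Gaussian counterpart of Proposition \ref{konig} is false \cite{BMMN}.

Let $\M$ be the von Neumann algebra generated by a standard semicircular system $s_1,\dots,s_n$, with trace $\phi$. Identify $L_2(\M)$ with the full Fock space. Its orthonormal basis consists of the words in $n$ letters, which correspond to Wick polynomials in the $s_i$. Call a vector \emph{odd} if it is supported on words of odd length.

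Let $U$ be the self-adjoint unitary on $L_2(\M)$ that multiplies words of length $j$ by $(-1)^{\lfloor j/2\rfloor}$. It fixes $1$ and commutes with the involution. On $M_d(\M)$ we let $U$ act entrywise, and we write $\phi$ also for $\Tr\otimes\phi$.

\begin{lemma}\label{quartic}
If $g,y\in M_d(\M)$ are odd and self-adjoint, then
\[
\operatorname{Re}\phi\big(U(g\cdot Uy)\cdot(Ug)\cdot y\big)=0 .
\]
\end{lemma}

\begin{proof}
Put $\Lambda(\xi_1,\xi_2,\xi_3,\xi_4)=\phi(U(\xi_1\xi_2)\cdot U\xi_3\cdot U\xi_4)$. We claim that for words $\xi_1,\dots,\xi_4$ of odd length, the sum of $\Lambda$ over the four cyclic permutations of the arguments is zero.

By the free Wick formula, $\phi(\xi_1\xi_2\xi_3\xi_4)$ counts the non-crossing pairings that join equal letters lying in different words. For such a pairing let $n_{ij}$ be the number of pairs joining $\xi_i$ to $\xi_j$. The product $\xi_3\xi_4$ is a sum of words obtained by contracting $j\ge0$ pairs of letters at the junction. In $U(U\xi_3\cdot U\xi_4)$ the $j$-th of these has the sign $(-1)^{j+1}$. Hence $\Lambda(\xi_1,\dots,\xi_4)$ is the sum of $-(-1)^{n_{34}}$ over the pairings. The cyclic sum is therefore the sum of
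\[
-\big((-1)^{n_{12}}+(-1)^{n_{23}}+(-1)^{n_{34}}+(-1)^{n_{41}}\big).
\]
A non-crossing pairing has $n_{13}=0$ or $n_{24}=0$. In the first case $n_{41}+n_{12}$ and $n_{23}+n_{34}$ are the lengths of $\xi_1$ and $\xi_3$. These are odd, so the four signs cancel. The second case is the same. This proves the claim.

By linearity and cyclicity of $\Tr$, the claim extends to odd polynomials with matrix coefficients. Apply it to $(g,Uy,g,Uy)$, where $g$ and $y$ are self-adjoint. Two of the four terms equal the number in the statement, and the other two equal its conjugate. For general $g$ and $y$, use Kaplansky's theorem to approximate them boundedly and strongly by odd self-adjoint polynomials. Both $g\cdot Uy$ and $(Ug)\cdot y$ then converge in $L_2$.
\end{proof}

Let $\Pi$ be the projection onto the odd part. It is a complete contraction on $\M$, being half the difference of the identity and the automorphism $s_i\mapsto-s_i$.

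\begin{prop}\label{konig}
The form $v_0(a,b)=\phi((U\Pi a)\,b)$ on $\M\times\M^{op}$ has $\|v_0\|_\jcb\le2/\pi$.
\end{prop}

\begin{proof}
Let $a\in M_d(\M)$ be an odd self-adjoint contraction, and let $Y\in M_d$ be positive and invertible. Put
\[
g=Y^{-1/2}aY^{-1/2},\quad x=Ug,\quad y=x(1+x^2)^{-1},\quad P=U(g\cdot Uy),\quad Q=xy .
\]
Here $x$ is an odd self-adjoint element of $L_2$. So $y$ is odd, bounded and self-adjoint, and $y^2+Q^2=Q$. Since $U$ is self-adjoint and fixes $1$, the elements $P$ and $Q$ have the same conditional expectation $\mathsf m$ onto $M_d$. As $\|a\|\le1$,
\[
\|Y^{1/2}P\|_2=\|aY^{-1/2}Uy\|_2\le\|Y^{-1/2}y\|_2 .
\]
By Lemma \ref{quartic}, $\operatorname{Re}\langle Y^{1/2}P,Y^{-1/2}Q\rangle=0$. With $S=Y^{1/2}+Y^{-1/2}$ we obtain
\[
\|S\mathsf m\|_2^2\le\|Y^{1/2}P+Y^{-1/2}Q\|_2^2\le\phi\big(Y^{-1}(y^2+Q^2)\big)=\Tr(Y^{-1}\mathsf m).
\]
Since also $\Tr(Y^{-1}\mathsf m)\le\|Y^{-1}S^{-1}\|_2\|S\mathsf m\|_2$, it follows that
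\begin{equation}\label{diff}
\Tr(Y^{-1}\mathsf m)\le\Tr\big(Y^{-1}(1+Y)^{-2}\big).
\end{equation}

Put $W(Y)=\phi(\log(1+x^2))$. The function $x\mapsto\phi(\log(1+x^2))$ is $C^1$ on the self-adjoint part of $L_2$, with gradient $2y$. This is clear for bounded $x$, and it extends because $x\mapsto y$ is Lipschitz in $L_2$. Therefore
\[
\frac d{dt}W(Y+t)\Big|_{t=0}=-2\Tr(Y^{-1}\mathsf m).
\]
As $W(Y+t)\to0$ for $t\to\infty$, inequality \eqref{diff} gives $W(Y)\le\Tr F(Y)$, where $F(\lambda)=\int_\lambda^\infty\frac{2\,dt}{t(1+t)^2}$. Note that $\int_0^\infty F=2$ and $\int_0^\infty\log(1+\xi^2/t^2)\,dt=\pi|\xi|$. So for positive invertible $D\in M_d$,
\[
\pi\|D^{1/2}(Ua)D^{1/2}\|_1=\int_0^\infty W(tD^{-1})\,dt\le2\Tr D .
\]
By continuity the outer inequality holds for all $D\ge0$.

Now let $a$ be any contraction in $M_d(\M)$, and view unit vectors $\alpha,\beta\in\mathbb R_+^d$ as diagonal matrices. Apply the last inequality to $\left(\begin{smallmatrix}0&\Pi a\\\Pi a^*&0\end{smallmatrix}\right)$ and $D=\alpha^2\oplus\beta^2$. This gives $\|\alpha(U\Pi a)\beta\|_1\le2/\pi$. Finally $v_0^{\alpha,\beta}(a,b)=\phi(\alpha(U\Pi a)\beta\,b^t)$, and transposition is an isometry from $M_d(\M^{op})$ onto $M_d(\M)$. The assertion follows from \eqref{schmidt}.
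\end{proof}

\begin{lemma}\label{seeds}
Let $\eps\in(0,1)$, and let $(r,s,\theta)$ be either $(1,\eps,1)$ or $(1,1,\frac\pi2-\eps)$. There are an integer $m$, a form $v$ on $M_m\times M_m$ with $\|v\|_\jcb\le1$, and a family $(x_i,y_i,1)$ of type $(r,s)$ with $\sum v(x_i,y_i)\ge\theta$.
\end{lemma}

\begin{proof}
In the first case take $m\ge1/\eps$, $v(a,b)=(ab)_{11}$ and $x_i=y_i^*=m^{-1/2}e_{1i}$.

In the second case start from $v_0$. We have $v_0(s_i,s_i)=1$. Splitting $s_i$ into its creation and annihilation parts gives $\|\sum s_i^2\|\le(\sqrt n+1)^2$. We transfer this example to matrices.

For $0<\rho<1$, compose $v_0$ with the unital completely positive map that multiplies words of length $j$ by $\rho^j$. Discarding the words longer than $j$ changes the resulting form by one bounded by $\rho^j\|a\|_2\|b\|_2$, hence of j.c.b.\ norm at most $\rho^j$. We obtain a form $v_1$ of finite rank with $\|v_1\|_\jcb\le2/\pi+\rho^j$ and $v_1(s_i,s_i)=\rho$.

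By Voiculescu's matrix model, $\M$ embeds in a tracial ultraproduct of matrix algebras, which is a quotient of $\mathcal R=\prod_kM_k$. Composing with the quotient map and the conditional expectation onto $\M$, we regard $v_1$ as an element of $\mathcal R^*\otimes_{\min}(\mathcal R^{op})^*$. Choose self-adjoint lifts $X_i\in\mathcal R$ of the $s_i$. After compressing them by a spectral projection of $\sum X_i^2$, we may assume $\|\sum X_i^2\|\le(\sqrt n+1)^2+1$.

By the theorem of Effros, Junge and Ruan \cite{EJR}, the predual of a von Neumann algebra is locally reflexive. That is, the inclusion of a finite-dimensional subspace of $\mathcal R^*$ is a point-weak$^*$ limit of complete contractions into $\mathcal R_*$. Using this in both variables, we may replace $v_1$ by a separately normal form, and then restrict it to a finite sum $\bigoplus_{k\le k_0}M_k$. This does not increase the j.c.b.\ norm, and it changes the values at $(X_i,X_i)$ as little as we wish. Identify $M_k^{op}$ with $M_k$, and extend the form to a full matrix algebra by the conditional expectation. Taking $n$ large, $\rho$ near $1$ and then $j$ large, and rescaling, proves the lemma.
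\end{proof}

Fix $v$ and $(x_i,y_i)$ as in Lemma \ref{seeds}. For $h\in\mathbb Z$ define a form $v^{[h]}$ on two copies of $M_{2^{|h|}}(M_m)$, together with a family, by
\begin{align*}
v^{[h]}(a,b)&=2^{-h/2}\sum_jv(a_{j1},b_{j1}),&&(x_i\otimes e_{j1},\ 2^{-h/2}y_i\otimes e_{j1},\ 2^{-h})_{i,j}&&(h\ge0),\\
v^{[h]}(a,b)&=2^{h/2}\sum_jv(a_{1j},b_{1j}),&&(2^{h/2}x_i\otimes e_{1j},\ y_i\otimes e_{1j},\ 2^{-h})_{i,j}&&(h<0).
\end{align*}
Each family has type $(r,s)$, and the sum of $v^{[h]}$ over it is at least $\theta$. For a finitely supported $\nu\ge0$ on $\mathbb Z$, let $u_\nu=\bigoplus_h\nu_hv^{[h]}$ on the direct sum of the algebras with $\nu_h>0$. The union of the corresponding families still has type $(r,s)$. We call it the \emph{test family}. The sum of $u_\nu$ over it is at least $\theta\sum\nu_h$.

Call $\lfloor-\log_2\alpha_j^2\rfloor$ the \emph{level} of a nonzero entry of a unit vector $\alpha\ge0$. Given an integer $\ell\ge1$, define a unit vector $\hat\alpha\in\ell_2(\mathbb Z)$, supported in $i\ge0$, by
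\[
\hat\alpha_i=\Big(\frac1\ell\sum\big\{\alpha_j^2:\ \text{the level of }\alpha_j\text{ lies in }(i-\ell,i]\big\}\Big)^{1/2}.
\]

\begin{lemma}\label{local}
Let $k=\lceil\log_2d\rceil+2\ell$. For unit vectors $\alpha,\beta\in\mathbb R_+^d$,
\[
\|u_\nu^{\alpha,\beta}\|\le\sum_{0\le i,j<k}\nu_{j-i}\hat\alpha_i\hat\beta_j+\frac{4m+4}\ell\sum_h\nu_h .
\]
\end{lemma}

\begin{proof}
We first show that, for unit vectors of any lengths,
\begin{equation}\label{loc}
\|v^{\alpha,\beta}\|\le\sum_i\hat\alpha_i\hat\beta_i+4m/\ell .
\end{equation}
Let $a,b$ be contractions. Choose uniformly one of the $\ell$ partitions of $\mathbb Z$ into intervals $I$ of length $\ell$. Let $\alpha_I$ consist of the entries of $\alpha$ with level in $I$. Since $\|v\|_\jcb\le1$, the terms of $v^{\alpha,\beta}(a,b)$ with both levels in $I$ have a sum of modulus at most $\|\alpha_I\|_2\|\beta_I\|_2$. The expectation of $\sum_I\|\alpha_I\|_2\|\beta_I\|_2$ is $\sum\hat\alpha_i\hat\beta_i$.

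The levels of $\alpha_i$ and $\beta_j$ are separated with probability at most $(1+|\log_2(\alpha_i^2/\beta_j^2)|)/\ell$. Moreover,
\[
\alpha_i\beta_j\big(1+|\log_2(\alpha_i^2/\beta_j^2)|\big)\le2(\alpha_i^2+\beta_j^2).
\]
All row and column sums of the matrix $(|v(a_{ij},b_{ij})|)$ are at most $m$, as one sees by bounding operator norms by Hilbert-Schmidt norms. So the remaining terms contribute at most $4m/\ell$ on average. This proves \eqref{loc}.

For $h\ge0$ we have $\|(v^{[h]})^{\alpha,\beta}\|\le\|v^{\alpha',\beta}\|$, where $\alpha'$ consists of $2^h$ copies of $2^{-h/2}\alpha$. Its levels are those of $\alpha$ shifted by $h$. For $h<0$ the same applies to $\beta$. In both cases \eqref{loc} gives the bound $\sum_i\hat\alpha_i\hat\beta_{i+h}+4m/\ell$. Finally, an entry contributing to $\hat\alpha_i$ with $i\ge k$ has square at most $2^{-\ell}/d$. Thus the parts of $\hat\alpha$ and $\hat\beta$ with index at least $k$ have norm at most $2^{-\ell/2}\le2/\ell$. Discard them and sum over $h$.
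\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a small $\eps$ and one of the two cases of Lemma \ref{seeds}. Put $\kappa=\kappa_{T,d}$ and
\[
M=\max(4m,\eps^{-2}),\qquad l=\lfloor\log_2(T/M)\rfloor,\qquad\ell=\lceil(4m+4)\kappa/\eps\rceil .
\]
Let $k$ be as in Lemma \ref{local}. For $T\ge M$ we have $0\le l<k$ and
\[
\frac lk\ge\frac{\log T}{1+L}-\frac{C\kappa}{1+L},
\]
where $C$ depends only on $\eps$. By \eqref{stable}, $\kappa(l/k)\ge(1-\eps)\kappa$ for large $T$. Take $\nu$ optimal in Lemma \ref{kappa}$(ii)$. Lemma \ref{local} gives
\[
\|u_\nu\|_{(d)}\le\big((1-\eps)^{-1}+\eps\big)/\kappa .
\]
So $u=(1-2\eps)\kappa\,u_\nu$ has $\|u\|_{(d)}\le1$. Its blocks have total size at most $2^{l+2}m\le T$, so we may extend it to $M_{\lfloor T\rfloor}\times M_{\lfloor T\rfloor}$ by block-diagonal compression.

The test family has weights in $[M/T,T/M]$. Summing \eqref{erT} over it and using the Cauchy-Schwarz inequality, we get
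\[
(1-2\eps)\kappa\theta\le pr+qs+2\sqrt{rs/M}\le pr+qs+2\eps .
\]
The two choices of $(r,s,\theta)$ give the two lower bounds, after renaming $\eps$.

For the last assertion let $u(a,b)=d^{-1/2}\sum_ja_{1j}b_{1j}$ on $M_n\times M_n$. Then $\|u\|_\rr\le d^{-1/2}$, so $\|u\|_{(d)}\le1$ by \eqref{rrcc}. Summing \eqref{erT} over $a=b=e_{1j}$ gives $nd^{-1/2}\le(p+q)\sqrt n+(n+1)T^{-1/2}$. If $T>d$, this fails for large $n$.
\end{proof}

\section{Applications}

We first let the matrix level tend to infinity.

\begin{cor}\label{limit}
Every j.c.b.\ form $u$ on C$^*$-algebras is a sum $u_1+u_2$ with
\[
\|u_1\|_\rc\le\|u\|_\jcb,\qquad\|u_2\|_\Cr\le\|u\|_\jcb,\qquad\|u_1\|_\rc+\|u_2\|_\Cr\le\frac\pi2\|u\|_\jcb .
\]
\end{cor}

\begin{proof}
Normalize $\|u\|_\jcb=1$ and apply Theorem \ref{main} with $T=\log d$, letting $d\to\infty$ and $\eps\to0$. Then $\kappa_{T,d}\to1$ and $u_3,u_4\to0$. Take a pointwise cluster point of $(u_1,u_2)$.
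\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Write $\kappa=\kappa_{\min(n,d),d}$.

\emph{Upper bounds.} If $A$ is $n$-subhomogeneous, then for every state $f$ there is a state $f'$ with $f(aa^*)\le nf'(a^*a)$ for all $a$. For pure $f$, take the normalized trace of its GNS representation. The general case follows from the Krein-Milman theorem and weak$^*$ compactness of the quasi-state space. Hence $\|\cdot\|_\Cr\le\sqrt n\,\|\cdot\|_\rr$ and $\|\cdot\|_\rc\le\sqrt n\,\|\cdot\|_\cc$. For $\|u\|_{(d)}\le1$, the decomposition $u=(u_1+u_4)+(u_2+u_3)$ from Theorem \ref{main} now gives
\[
\|u\|_\ER\le K+\sqrt{n/T},\qquad\|u\|_\mu\le\frac\pi2K+2\sqrt{n/T}.
\]
Take $T=\min(d,n/\eps^2)$ with $\eps<1$. Then $\sqrt{n/T}\le\sqrt{n/d}+\eps$, and $\kappa_{T,d}\sim\kappa$ by \eqref{stable}.

\emph{Lower bounds for $d\ge n$.} Use Theorem \ref{sharp} with $T=n$. This suffices because $\sqrt{n/d}=o(\kappa)$ in this range: $\kappa\to\infty$ whenever $n/d$ stays away from $0$.

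\emph{Lower bounds for $d\le n$.} Here $\kappa\sim\frac2\pi\log L$. Fix one of the cases of Lemma \ref{seeds}. Let $\ell=\lceil(\log L)^2\rceil$ and let $k$ be as in Lemma \ref{local}. Let $\nu$ be the restriction of \eqref{hilbert} to $|h|\le k-\ell^2$. Its Toeplitz matrix has norm at most $1$, and
\[
\sum\nu_h\sim\kappa,\qquad\sum\nu_h^2=O(\ell^{-2}).
\]
For large $d$ each block of $u_\nu$ has size at most $2^{k-\ell^2}m\le n$.

Split a unit vector $\alpha\in\mathbb R_+^d$ as $\alpha^++\alpha^0+\alpha^-$, according as the level of an entry lies below, in, or above $[\ell,\log_2d-\ell]$. All but $O(\ell)$ of the numbers $\hat\alpha_i$, $0\le i<k$, involve only entries of $\alpha^0$. Any $O(\ell)$ rows or columns of the Toeplitz matrix have Hilbert-Schmidt norm $O(\ell^{-1/2})$. So Lemma \ref{local} gives, uniformly in $\alpha$ and $\beta$,
\begin{equation}\label{mid}
\|u_\nu^{\alpha,\beta}\|\le\|\alpha^0\|_2\|\beta^0\|_2+o(1).
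\end{equation}
The definition of the splitting also gives
\begin{equation}\label{ends}
\|\alpha\|_\infty\le\|\alpha^+\|_2+2^{-\ell/2},\qquad d^{-1/2}\|\alpha\|_1\le\|\alpha^-\|_2+2^{(1-\ell)/2}.
\end{equation}

Next, for an integer $M\ge(r/s)^2$, define a form on $\ell_\infty^M(M_n)\times M_{nM}$ by
\[
u'(a,b)=(dM)^{-1/2}\sum_{i\le M}\sum_{j\le n}a^{(i)}_{j1}\,b_{(i,j),1}.
\]
Then $\|u'\|_\cc\le d^{-1/2}$. The family
\[
\Big(\sqrt r\,e^{(i)}_{j1},\ \ \sqrt{r/(nM)}\,e_{(i,j),1},\ \ \frac1{n\sqrt M}\Big)_{i,j}
\]
has type $(r,r/\sqrt M)$, and the sum of $u'$ over it is $r\sqrt{n/d}$. Let $u''$ be the same form on the opposite algebras. By symmetry $\|u''\|_\rr\le d^{-1/2}$, and there is a family of type $(s/\sqrt M,s)$ over which $u''$ sums to $s\sqrt{n/d}$. Both families have type $(r,s)$.

Put $u=u_\nu\oplus u'\oplus u''$. Its first algebra is $n$-subhomogeneous. By \eqref{rrcc}, \eqref{mid} and \eqref{ends},
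\[
\|u^{\alpha,\beta}\|\le\|\alpha^0\|_2\|\beta^0\|_2+\|\alpha^+\|_2\|\beta^-\|_2+\|\alpha^-\|_2\|\beta^+\|_2+o(1)\le1+o(1).
\]
Thus $\|u\|_{(d)}\le1+o(1)$. The union of the three families has type $(r,s)$, and the sum of $u$ over it is at least
\[
(1-o(1))\,\theta\kappa+(r+s)\sqrt{n/d}.
\]
This sum is at most $(r+s)\|u\|_\ER$, and it is also at most $\max(r,s)\|u\|_\mu$. The two cases of Lemma \ref{seeds}, with $\eps\to0$, give the two lower bounds.
\end{proof}

Inserting the values \eqref{values}, we obtain explicit constants.

\begin{cor}\label{powers}
As $n\to\infty$,
\[
K_\ER(n,n)\sim\frac2\pi\log\log n,\qquad K_\mu(n,n)\sim\log\log n,
\]
and for every integer $k\ge2$,
\[
K_\ER(n,n^k)\to\sec\frac\pi{k+1},\qquad K_\mu(n,n^k)\to\frac\pi2\sec\frac\pi{k+1}.
\]
In particular, the least $k$ such that $K_\ER(n,n^k)\le1+\eps$ for all large $n$ is asymptotic to $\pi/\sqrt{2\eps}$ as $\eps\to0$. The same statements hold for $A=B=M_n$.
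\end{cor}

Smith's lemma \cite{Sm} says that the completely bounded norm of a map into $M_n$ is attained at level $n$. For maps from $M_n$ into the dual of a C$^*$-algebra the analogous statement fails even up to a constant, but only barely.

\begin{cor}\label{smith}
For $d\ge n$, the supremum of $\|\Phi\|_{\mathrm{cb}}/\|\mathrm{id}_{M_d}\otimes\Phi\|$ over all C$^*$-algebras $B$ and all nonzero linear maps $\Phi:M_n\to B^*$ lies between $(1-o(1))\kappa_{n,d}$ and $(\frac\pi2+o(1))\kappa_{n,d}$ as $n\to\infty$. Its order is therefore
\[
\log\Big(2+\frac{\log n}{1+\log(d/n)}\Big).
\]
This is $\log\log n$ at level $n$, and it is bounded at level $n^{1+\delta}$ for each fixed $\delta>0$.
\end{cor}

\begin{proof}
Let $u$ be the form associated with $\Phi$. Then $\|\Phi\|_{\mathrm{cb}}=\|u\|_\jcb$. Since $M_d(B^*)=CB(B,M_d)$, Smith's lemma gives $\|\mathrm{id}_{M_d}\otimes\Phi\|=\|u\|_{(d)}$. Now combine $\|u\|_\ER\le\|u\|_\jcb\le\|u\|_\mu$ with Theorem \ref{sub} and \eqref{values}.
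\end{proof}

\begin{thebibliography}{99}
\bibitem{Bl}{\sc D. Blecher}, {\em Generalizing Grothendieck's program}, Function spaces, Lect. Notes in Pure and Applied Math. {\bf 136}, Marcel Dekker, 1992.
\bibitem{BK}{\sc R. P. Boas and M. Kac}, {\em Inequalities for Fourier transforms of positive functions}, Duke Math. J. {\bf 12} (1945), 189--206.
\bibitem{BMMN}{\sc M. Braverman, K. Makarychev, Y. Makarychev and A. Naor}, {\em The Grothendieck constant is strictly smaller than Krivine's bound}, Forum Math. Pi {\bf 1} (2013), e4.
\bibitem{Bu}{\sc A. Buchholz}, {\em Operator Khintchine inequality in non-commutative probability}, Math. Ann. {\bf 319} (2001), 1--16.
\bibitem{vDH}{\sc W. van Dam and P. Hayden}, {\em Embezzling entangled quantum states}, arXiv:quant-ph/0201041.
\bibitem{EJR}{\sc E. Effros, M. Junge and Z.-J. Ruan}, {\em Integral mappings and the principle of local reflexivity for noncommutative $L^1$-spaces}, Ann. of Math. {\bf 151} (2000), 59--92.
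\bibitem{ER2}{\sc E. Effros and Z.-J. Ruan}, {\em A new approach to operator spaces}, Canad. Math. Bull. {\bf 34} (1991), 329--337.
\bibitem{ER}{\sc E. Effros and Z.-J. Ruan}, {\em Operator Spaces}, Oxford University Press, 2000.
\bibitem{Gro}{\sc A. Grothendieck}, {\em R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques}, Bol. Soc. Mat. S\~ao Paulo {\bf 8} (1956), 1--79.
\bibitem{Ha}{\sc U. Haagerup}, {\em The Grothendieck inequality for bilinear forms on C$^*$-algebras}, Adv. Math. {\bf 56} (1985), 93--116.
\bibitem{Ha2}{\sc U. Haagerup}, {\em A new upper bound for the complex Grothendieck constant}, Israel J. Math. {\bf 60} (1987), 199--224.
\bibitem{HM}{\sc U. Haagerup and M. Musat}, {\em The Effros-Ruan conjecture for bilinear forms on C$^*$-algebras}, Invent. Math. {\bf 174} (2008), 139--163.
\bibitem{HT}{\sc U. Haagerup and S. Thorbj{\o}rnsen}, {\em Random matrices and K-theory for exact C$^*$-algebras}, Doc. Math. {\bf 4} (1999), 341--450.
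\bibitem{Ko}{\sc H. K\"onig}, {\em On an extremal problem originating in questions of unconditional convergence}, Recent progress in multivariate approximation, Birkh\"auser, 2001, 185--192.
\bibitem{dL}{\sc T. de Laat}, {\em On the Grothendieck Theorem for jointly completely bounded bilinear forms}, arXiv:1210.3256.
\bibitem{LTW}{\sc D. Leung, B. Toner and J. Watrous}, {\em Coherent state exchange in multi-prover quantum interactive proof systems}, arXiv:0804.4118.
\bibitem{LW}{\sc D. Leung and B. Wang}, {\em Characteristics of universal embezzling families}, arXiv:1311.6842.
\bibitem{Pi}{\sc G. Pisier}, {\em Grothendieck's theorem for noncommutative C$^*$-algebras, with an appendix on Grothendieck's constants}, J. Funct. Anal. {\bf 29} (1978), 397--415.
\bibitem{PS}{\sc G. Pisier and D. Shlyakhtenko}, {\em Grothendieck's theorem for operator spaces}, Invent. Math. {\bf 150} (2002), 185--217.
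\bibitem{RV}{\sc O. Regev and T. Vidick}, {\em Elementary proofs of Grothendieck theorems for completely bounded norms}, J. Operator Theory {\bf 71} (2014), 491--506.
\bibitem{Sm}{\sc R. R. Smith}, {\em Completely bounded maps between C$^*$-algebras}, J. London Math. Soc. {\bf 27} (1983), 157--166.
\bibitem{VDN}{\sc D. Voiculescu, K. Dykema and A. Nica}, {\em Free Random Variables}, CRM Monograph Series {\bf 1}, Amer. Math. Soc., 1992.
\end{thebibliography}
\end{document}
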